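\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Collapse and revival of the monopole mode of a degenerate Bose gas without a second eigenmode}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The breathing of a finite temperature condensate in an isotropic harmonic trap collapses and revives, which Straatsma \emph{et al.} [Phys.~Rev.~A \textbf{94}, 043640 (2016)] attributed to the beating of two eigenmodes. We derive the effect from the linearized Zaremba-Nikuni-Griffin equations to leading order in $\mu/k_BT$, with no ansatz for either component. The condensate is driven by the dephasing of those thermal atoms whose orbits cross it. We obtain the collisionless signal explicitly. Its component at twice the trap frequency starts from zero after a short pulse, grows as $t^{1/3}$, and finally decays as $t^{-3}$. It exceeds the two-mode prediction by a factor of order $(k_BT/\mu)^{1/2}$, and gives a collapse of finite depth in a limit where the two-mode model gives none. Collisions enter through a single parameter. When they are frequent, we find a third monopole mode and an analytic damping rate for the out-of-phase mode.
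\end{abstract}

\maketitle

\section{Introduction}
Collective oscillations are among the most precise probes of a trapped Bose gas. The first measurements on nearly pure condensates~\cite{jin96,mewes96} agreed with zero-temperature theory~\cite{stringari}. Later experiments at higher temperature found frequency shifts and damping~\cite{jin97,stamperkurn98} that can be understood only if the noncondensate is allowed to move.

Several descriptions of this coupled motion are available. Bijlsma and Stoof~\cite{stoof} gave each component a scaling form and found in-phase and out-of-phase eigenmodes. Simulations of the Zaremba-Nikuni-Griffin (ZNG) equations~\cite{zng,jz02a,jz02b} and second-order field theory~\cite{morgan} showed that a driven thermal cloud can in turn drive the condensate. Perturbation theory gives the shifts and Landau damping of the condensate modes~\cite{fedichev,guilleumas,giorgini}. Jackson and Zaremba~\cite{jz03} expressed this damping through classical thermal trajectories, which they followed numerically. Monopole spectra of small clouds have been computed in the random-phase approximation~\cite{liu}.

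An isotropic trap of frequency $\omega_0$ is the cleanest setting for these ideas. A normal gas then breathes at $2\omega_0$ without damping~\cite{odelin99,lobser}, and a pure condensate breathes at $\sqrt5\,\omega_0$~\cite{stringari}. With both present, Straatsma \emph{et al.}~\cite{straatsma} observed a collapse and partial revival of the condensate amplitude. They explained it by the two eigenmodes of the scaling model, and extracted damping rates by fitting two sinusoids to ZNG simulations. Similar beating has since been found in simulations of one-dimensional gases~\cite{bayocboc}. However, the scaling model has two modes by construction, and the fit assumes them. To our knowledge the signal has not been derived from the kinetic equations in any controlled limit.

In this paper we give such a derivation for $\mu\ll k_BT$, where $\mu$ is the mean-field energy of the condensate. We find that the scaling model misses the leading effect. Uniform breathing of the thermal cloud exerts almost no force on a small condensate, and the force appears only as the thermal orbits dephase. Section~\ref{sec:free} solves the collisionless problem and contains our main result, Eqs.~\eqref{eq:main} and \eqref{eq:F0}. Section~\ref{sec:exp} compares it with the experiment. In Sec.~\ref{sec:coll} we include both collision integrals and show how discrete thermal modes emerge, with the frequencies and damping rates given in Eqs.~\eqref{eq:third} and \eqref{eq:out}. We conclude in Sec.~\ref{sec:concl}. Appendix~\ref{app:F} evaluates the response function. The derivation is a systematic perturbation theory rather than a convergence proof, and Appendix~\ref{app:err} gives the order of the terms that it neglects.

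\section{Collisionless dynamics}\label{sec:free}
We first define the limit and obtain the equation for the condensate radius. We then find the motion of the thermal atoms and the force that they exert.

\subsection{The weak-coupling limit}
We set $\hbar=m=\omega_0=k_B=1$. The ZNG equations~\cite{zng} for the condensate field $\Phi$ and the thermal distribution $f$ are
\begin{gather}
i\partial_t\Phi=\left[-\tfrac12\nabla^2+V+gn_c+2g\tilde n-i\mathcal R\right]\Phi,\\
\partial_tf+\mathbf p\cdot\nabla f-\nabla U\cdot\nabla_{\mathbf p}f=C_{12}+C_{22}.\label{eq:qbe}
\end{gather}
Here $g=4\pi a_s$, $n_c=|\Phi|^2$, $\tilde n$ is the thermal density, and $U=V+2g(n_c+\tilde n)$. The integral $C_{22}$ describes collisions between thermal atoms. The terms $C_{12}$ and $\mathcal R$ describe collisions that exchange atoms with the condensate. The trap frequency is $1+\epsilon(t)$, and we work to first order in $\epsilon$, so that $\delta V=\epsilon(t)r^2$.

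With $\mu=gn_c(0)$, we define
\begin{equation}\label{eq:params}
\begin{aligned}
\eta&=\frac{\mu}{T}, & \kappa&=\sqrt2\,a_sT^{3/2},\\
\Omega_*&=\frac{8}{3\pi}\eta^{3/2},\qquad & \Lambda&=\frac{7T^3}{3N_c}.
\end{aligned}
\end{equation}
We will see that $\Omega_*$ is the dephasing rate and that $\kappa\Omega_*$ is the rate of $C_{12}$ collisions. The limit is $N\to\infty$ at fixed $\kappa$ and fixed $0<T/T_c<1$. The Thomas-Fermi (TF) relation $N_c=(2\mu)^{5/2}/15a_s$ gives
\begin{equation}
\eta^{5/2}=\frac{15\kappa N_c}{8T^4},
\end{equation}
so $\eta\propto N^{-2/15}\to0$ while $\mu\to\infty$. Since the thermal atom number is $\tilde N\simeq\zeta(3)T^3$, the parameter $\Lambda\simeq1.94\,\tilde N/N_c$ stays finite. In this section we also take $\kappa\ll1$ and omit collisions.

The thermal mean field is small, $g\tilde n/T\sim\eta^{5/2}$. To leading order the equilibrium state is therefore
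\begin{gather}
gn_c=\mu(1-r^2/R^2)\quad\text{for } r<R=\sqrt{2\mu},\\
f=\frac1{e^x-1},\quad x=\frac ET,\quad E=\frac{p^2}{2}+\left|\frac{r^2}{2}-\mu\right|.\label{eq:E}
\end{gather}

The linearized condensate equations in the TF regime are $\partial_t\delta n_c=-\nabla\cdot(n_c\mathbf v)$ and $\partial_t\mathbf v=-\nabla(\epsilon r^2+g\delta n_c+2g\delta\tilde n)$. Let $I_c=\int r^2n_c\,d\mathbf r=\frac67N_c\mu$, and let $u=\delta I_c/2I_c$ be the fractional change of the rms radius. We have $\delta\ddot I_c=2\int n_c\,\mathbf r\cdot\partial_t\mathbf v\,d\mathbf r$. Integration by parts with $\nabla\cdot(\mathbf r\,gn_c)=\mu(3-5r^2/R^2)$ and $\int\delta n_c\,d\mathbf r=0$ gives
\begin{gather}
\ddot u+5u=-2\epsilon(t)+\mathcal F(t),\label{eq:u}\\
\mathcal F=\frac{7}{3N_c}\int_{r<R}d\mathbf r\left(3-\frac{5r^2}{R^2}\right)\delta\tilde n.\label{eq:force}
\end{gather}
No shape has been assumed for $\delta n_c$. A uniform $\delta\tilde n$ gives $\mathcal F=0$.

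\subsection{Thermal orbits in an isotropic harmonic trap}
Motion with the energy~\eqref{eq:E} is integrable; Ref.~\cite{fliesser} treats the corresponding Bogoliubov problem. Orbits that miss the condensate have radial frequency exactly $2$ and do not contribute to Eq.~\eqref{eq:force}. We call the others \emph{crossing orbits}. We label them by $E$ and by the cosine $w\in[0,1]$ of the angle of incidence at $r=R$. Their angular momentum obeys $L^2=4\mu E(1-w^2)$.

The variable $q=r^2$ satisfies
\begin{equation}
\ddot q=\begin{cases}4(E+\mu-q),& r>R,\\ 4(E-\mu+q),& r<R,\end{cases}
\end{equation}
with $q=2\mu$ and $|\dot q|=4w\sqrt{\mu E}$ at the surface. Thus $E+\mu-q$ varies as $\cos2t$ outside, and $E-\mu+q$ varies as $\cosh2t$ inside. For $k=\sqrt{\mu/E}<1$, matching the two pieces gives the radial period
\begin{equation}
P=\pi-\arctan\frac{2kw}{1-k^2}+\operatorname{artanh}\frac{2kw}{1+k^2}.
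\end{equation}
The terms of order $k$ and $k^5$ cancel. The radial frequency $\Omega=2\pi/P$ is then
\begin{gather}
\Omega=2+\Omega_*\nu+O(k^6),\label{eq:Omega}\\
\nu=x^{-3/2}\,b(w),\qquad b(w)=w(3-4w^2).
\end{gather}
Nearly central orbits are slowed down, and peripheral orbits are sped up.

We write $\delta f=f(1+f)\phi$. Along an orbit, Eq.~\eqref{eq:qbe} becomes $d\phi/dt=-\mathbf p\cdot\nabla\delta U/T$. The leading part of $\delta U$ is the external drive, so $d\phi/dt=-\epsilon(t)\dot q/T$. Let $\theta$ be the radial angle variable, with $\dot\theta=\Omega$ and $\theta=0$ at closest approach to the center. For $E\gg\mu$ we have $\dot q=2E\sin\theta$. The solution is
\begin{gather}
\phi=x\,\mathrm{Re}\left[A(x,w,t)\,e^{i\theta-2it}\right],\label{eq:phi}\\
\partial_tA=-i\Omega_*\nu A+2i\epsilon(t)e^{2it}.\label{eq:A}
\end{gather}
The scaling ansatz is the special case in which $A$ is the same on all orbits.

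\subsection{Response of the condensate}
In orbit variables the phase-space element is $d\mathbf r\,d\mathbf p/(2\pi)^3=dE\,dL^2\,dt/2\pi$, where $t$ covers one radial period and $|dL^2|=8\mu E\,w\,dw$. An atom with $E\gg\mu$ crosses the condensate at $\theta\simeq0$. It moves with speed $R/k$ on the straight chord $r^2/R^2=1-w^2+z^2$, $|z|<w$. Hence
\begin{align}
\int dt\left(3-\frac{5r^2}{R^2}\right)&=k\int_{-w}^{w}dz\,(5w^2-2-5z^2)\nonumber\\
&=\tfrac43\,k\,h(w),
\end{align}
where $h(w)=w(5w^2-3)$. Inserting Eq.~\eqref{eq:phi} in Eq.~\eqref{eq:force}, we obtain
\begin{gather}
\mathcal F=\Lambda\Omega_*\,\mathrm{Re}\left\{J[A]\,e^{-2it}\right\},\label{eq:FJ}\\
J[A]=\int_0^\infty\! dx\,x^{3/2}f(1+f)\int_0^1\!2w\,dw\,h(w)\,A.\label{eq:J}
\end{gather}
The weight in this integral satisfies
\begin{equation}\label{eq:zero}
\int_0^1 2w\,h(w)\,dw=0.
\end{equation}
Atoms on central chords push the condensate outward, and atoms on peripheral chords push it inward. The two forces cancel while all orbits are in step. By Eq.~\eqref{eq:Omega} the two groups drift apart in phase, and the cancellation is undone.

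As in the simulations of Ref.~\cite{straatsma}, we take $\epsilon(t)=\epsilon_0\sin2t$ for $-t_D<t<0$, where $t_D$ is a multiple of $\pi$. We keep $\tau=\Omega_*t$ and $\tau_D=\Omega_*t_D$ of order one. The resonant part of the source in Eq.~\eqref{eq:A} is $-\epsilon_0$, so after the drive
\begin{equation}
A=-\frac{\epsilon_0}{\Omega_*}\int_\tau^{\tau+\tau_D}e^{-i\nu s}\,ds .
\end{equation}
The force~\eqref{eq:FJ} has frequency $2$ and an envelope that rises slowly from zero. By Eq.~\eqref{eq:u} it adds $\mathcal F/(5-4)$ to $u$. The term $-2\epsilon(t)$ leaves a free oscillation $\epsilon_0\mathrm{Re}(u_+e^{-i\sqrt5t})$, with
\begin{align}
u_+&=-\frac{2i}{\sqrt5}\int_{-t_D}^0e^{i\sqrt5t}\sin2t\,dt\nonumber\\
&=\frac{8}{\sqrt5}\sin\left(\frac{\omega_bt_D}{2}\right)e^{-i\omega_bt_D/2}
\end{align}
and $\omega_b=\sqrt5-2$. The complete signal for $t>0$ is therefore
\begin{equation}\label{eq:main}
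\frac{u(t)}{\epsilon_0}=\mathrm{Re}\left[u_+e^{-i\sqrt5t}-\Lambda\,G(\tau)\,e^{-2it}\right],
\end{equation}
where $G(\tau)=\int_\tau^{\tau+\tau_D}F_0(s)\,ds$ and
\begin{multline}\label{eq:F0}
F_0(\tau)=\int_0^\infty\frac{x^{3/2}\,dx}{4\sinh^2(x/2)}\int_0^1dw\,2w^2(5w^2-3)\\
\times\exp\left[-i\tau\,\frac{w(3-4w^2)}{x^{3/2}}\right].
\end{multline}
The corrections to Eq.~\eqref{eq:main} are of order $\eta^{1/2}$, up to logarithms (Appendix~\ref{app:err}). The function $F_0$ is the response to a short pulse and contains no parameter.

\subsection{Comparison with the coupled-modes analysis}
Appendix~\ref{app:F} shows that at short times
\begin{multline}\label{eq:short}
F_0=(0.170+0.795i)\,\tau^{1/3}-\tfrac i4\tau\\
-(0.018-0.030i)\,\tau^{5/3}+0.007\,\tau^2+O(\tau^3\ln\tau),
\end{multline}
and that at long times
\begin{equation}\label{eq:long}
F_0\simeq-320\,i\,\zeta(6)\,\tau^{-3}.
\end{equation}
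In both formulas the limit $\eta\to0$ is taken first. Three conclusions follow.

First, the condensate collapses and revives. Its amplitude $\epsilon_0|u_+e^{-i\omega_bt}-\Lambda G|$ swings between $\epsilon_0\big||u_+|-\Lambda|G|\big|$ and $\epsilon_0(|u_+|+\Lambda|G|)$. The contrast stays finite as $\eta\to0$, and the collapse is complete when $\Lambda|G|=|u_+|$.

Second, the scaling model gives no collapse in the same limit. It sets $A$ constant, so $J=0$ by Eq.~\eqref{eq:zero}. The force that it does retain comes from the variation of the equilibrium $\tilde n$ across the condensate. Since $\mathrm{Li}_{3/2}(e^{-y})\simeq\zeta(3/2)-2\sqrt{\pi y}$ with $y\lesssim\eta$, this variation is of relative order $\eta^{1/2}$. The model therefore underestimates the component at $2\omega_0$ by a factor of order $\eta^{-1/2}$.

Third, this component is not an eigenmode. It is a continuous superposition of orbital frequencies. The amplitude of an eigenmode cannot increase once the drive has stopped. In contrast, after a short drive $G\propto\tau^{1/3}$ for $\tau_D\ll\tau\ll1$, and successive revivals grow.

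Equation~\eqref{eq:short} also shows why a fit with two sinusoids can still work well. At $\tau=1$, $2$, and $3$ its first four terms give $|F_0|\approx0.60$, $0.62$, and $0.61$, with a phase between $1.2$ and $1.3$. On this plateau the continuum looks like a weakly damped mode at $2\omega_0$.

\section{Comparison with experiment}\label{sec:exp}
Typical parameters of Ref.~\cite{straatsma} are $N=8\times10^5$ atoms of $^{87}$Rb, $\omega_0=2\pi\times9$~Hz, $T=0.8\,T_c$, and $t_D=4\pi$. In our units $a_s=1.47\times10^{-3}$ and $T=70$. The standard first-order estimate of the condensate fraction~\cite{dalfovo} is $N_c/N\approx0.3$. Then $\eta\approx0.22$, $\Omega_*\approx5~\mathrm{s}^{-1}$, $\Lambda\approx3.3$, and $\tau_D\approx1.1$. The drive and the observation thus both take place on the dephasing time scale.

Equation~\eqref{eq:main} gives $|u_+|=3.6$ and, on the plateau, $\Lambda|G|\approx2.2$. The squared amplitude at the collapse is then about $5\%$ of its maximum, so a deep collapse follows with no adjustable parameter. The first collapse and revival fall at about $0.26$~s and $0.50$~s. The measured times are later, $0.3$--$0.5$~s and $0.7$--$0.9$~s.

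Closer agreement should not be expected, because $\eta^{1/2}\approx0.5$. In particular, the thermal shift and Landau damping of the $\sqrt5\,\omega_0$ line~\cite{guilleumas,giorgini,jz03} are corrections of this order. They change the beat period and make the revival partial. A direct test of the mechanism would be to apply a short pulse at smaller $\eta$ and look for the growth of the component at $2\omega_0$.

The mechanism needs an isotropic trap. A difference $\delta\omega$ between the trap frequencies changes $L$ at a rate of order $E\,\delta\omega$. It removes an atom from the crossing orbits in a time of order $\eta^{1/2}/\delta\omega$, so we require $\delta\omega\ll\eta^2$. The reported asphericity, below $0.2\%$, meets this condition. On the other hand $\kappa\approx1.2$, so collisions are not negligible.

\section{Collisional dynamics}\label{sec:coll}
We now average the two collision integrals over the orbits. Such averaging has been used for quasiparticle damping rates in Ref.~\cite{castin}. The competition between dephasing and collisions was studied for a normal gas in an anharmonic trap in Ref.~\cite{colussi}.

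\subsection{Orbit-averaged ZNG equations}
In a $C_{12}$ collision, a thermal atom $2$ and a condensate atom turn into thermal atoms $3$ and $4$, or the reverse. This happens inside the condensate, so all three thermal atoms are on crossing orbits. For energies well above $\mu$, the conservation laws give $\mathbf p_2=\mathbf p_3+\mathbf p_4$ and $\mathbf p_3\cdot\mathbf p_4=0$. For $s$-wave scattering the energy fraction $y=x_3/x_2$ is uniform on $[0,1]$. The directions of the products are
\begin{equation}
\begin{aligned}
\mathbf n_3&=\sqrt y\,\mathbf n_2+\sqrt{1-y}\,\mathbf e,\\
\mathbf n_4&=\sqrt{1-y}\,\mathbf n_2-\sqrt y\,\mathbf e,
\end{aligned}
\end{equation}
where $\mathbf e$ is a uniformly distributed unit vector normal to $\mathbf n_2$. With $\sigma=8\pi a_s^2$, the linearized collision integral has the quadratic form
\begin{multline}\label{eq:form}
-\int d\mathbf p\,\phi^*\delta C_{12}=\sigma n_c\int d\mathbf p_2\,p_2\\
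\times\left\langle f_2(1+f_3)(1+f_4)|\phi_2-\phi_3-\phi_4|^2\right\rangle_{y,\mathbf e}.
\end{multline}

Collisions are slow compared with the orbital motion, so we project onto the harmonic $\phi=xAe^{i\theta}$. Its norm is $\int d\mathbf r\,d\mathbf p\,f(1+f)|\phi|^2=16\pi^3\mu T^2\|A\|^2$, where
\begin{equation}\label{eq:norm}
\|A\|^2=\int_0^\infty dx\,x^3f(1+f)\int_0^12w\,dw\,|A|^2 .
\end{equation}
At the point $\mathbf r=R\bm\rho$ inside the condensate, $\phi_i=x_iA_i$, with $A_i=A(x_i,w_i)$ and $w_i^2=1-|\bm\rho\times\mathbf n_i|^2$. The integral of Eq.~\eqref{eq:form} over $\mathbf r$ is $\frac{32}{3}\pi^2\sigma n_c(0)R^3T^2Q[A]$, where
\begin{multline}\label{eq:Q}
Q[A]=\int_0^\infty dx_2\,x_2^3\,\Big\langle(1-\rho^2)f_2(1+f_3)(1+f_4)\\
\times\big|A_2-yA_3-(1-y)A_4\big|^2\Big\rangle .
\end{multline}
The average now also includes $\mathbf n_2$ on the unit sphere and $\bm\rho$ in the unit ball. For smooth $A$ the last factor vanishes at $y=0$ and $y=1$, which cancels the divergence of the Bose factors there. Since $\sigma n_c(0)=2a_s\mu$, the ratio of the two prefactors is $4a_sR^3/3\pi=\kappa\Omega_*$. We denote by $\mathcal L$ the nonnegative operator with $\langle A,\mathcal LA\rangle=Q[A]$ in the scalar product~\eqref{eq:norm}.

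To treat $C_{22}$ we extend Eq.~\eqref{eq:phi} to all orbits by writing
\begin{equation}
\phi=\frac{\mathrm{Re}\,[ABe^{-2it}]}{T},\qquad B=\frac{p^2-r^2}{2}+i\,\mathbf r\cdot\mathbf p .
\end{equation}
On a harmonic orbit $B=\sqrt{E^2-L^2}\,e^{i\theta}$. Because $B$ is a collisional invariant, $C_{22}$ vanishes for constant $A$. The crossing orbits carry only a small part of the weight $f(1+f)|B|^2$, namely
\begin{equation}\label{eq:W}
W=\frac{\int dE\,4\mu E^3f(1+f)}{\int dE\,\frac12E^4f(1+f)}=\frac{2\zeta(3)}{\zeta(4)}\,\eta .
\end{equation}
Let $A_\circ$ be the common amplitude of the other orbits, and apply $C_{22}$ to $A-A_\circ$. When an atom on a crossing orbit undergoes a $C_{22}$ collision, the other three states are on noncrossing orbits with probability $1-O(\eta^{1/2})$. Only the loss term therefore survives. Its rate $\gamma(x)$ is the time average, over a radial orbit of energy $xT$, of
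\begin{multline}\label{eq:gamma}
\frac{\sigma}{8\pi^4}\int d\mathbf p_2\,d\mathbf p_3\,d\mathbf p_4\,\delta(\mathbf p+\mathbf p_2-\mathbf p_3-\mathbf p_4)\\
\times\delta(E+E_2-E_3-E_4)\frac{f_2(1+f_3)(1+f_4)}{1+f}.
\end{multline}
This rate is of order $a_s^2T^2\sim\kappa\eta\,\Omega_*$. Equation~\eqref{eq:A} is thus replaced by
\begin{multline}\label{eq:kin}
\partial_tA=-\Omega_*(i\nu+\kappa\mathcal L)A\\
-\gamma(x)(A-A_\circ)+2i\epsilon(t)e^{2it}.
\end{multline}

\subsection{Collapse and revival with collisions}\label{sec:kappa}
At fixed $\kappa$ the term in $\gamma$ drops out as $\eta\to0$. Equation~\eqref{eq:main} then holds with $F_0$ replaced by
\begin{equation}\label{eq:Fk}
F_\kappa(\tau)=J\left[e^{-(i\nu+\kappa\mathcal L)\tau}\,1\right].
\end{equation}
The shape of the pulse response depends only on $\kappa\simeq1.29\,a_s\tilde N^{1/2}$. The noncrossing atoms carry almost all of the breathing of the thermal cloud, but they do not affect the condensate at this order.

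We have no closed form for $F_\kappa$, but two properties carry over. By Eq.~\eqref{eq:zero}, $F_\kappa(0)=0$ for every $\kappa$, which a single eigenmode cannot reproduce. The onset follows from power counting. For $x\ll1$ we have $f\simeq1/x$, so $\|A\|^2$ scales as $x^2$, $Q$ as $x$, and $\mathcal L$ as $1/x$, whereas $\nu$ scales as $x^{-3/2}$. At a short time $\tau$ the atoms that have dephased have $x\lesssim\tau^{2/3}$. Rescaling $x$ by $\tau^{2/3}$ leaves $\kappa$ only in the combination $\kappa\tau^{1/3}$. The leading term of Eq.~\eqref{eq:short} therefore applies for $\tau\ll\min(1,\kappa^{-3})$.

We also need the null space of $\mathcal L$. If $Q[A]=0$, then at each point $\phi=xA$ is even in $\mathbf p$ and additive on orthogonal momenta. If $|\mathbf p|=|\mathbf p'|$, the vectors $(\mathbf p\pm\mathbf p')/2$ are orthogonal, and it follows that $\phi(\mathbf p)=\phi(\mathbf p')$. So $\phi$ is isotropic and additive in the energy, which makes it proportional to $x$. Orbits with $w=1$ pass through every point, and hence $A$ is constant.

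\subsection{Frequencies and damping rates}\label{sec:modes}
We now let $\kappa$ grow as $1/\eta$, so that $\gamma$ is comparable to $\Omega_*$. Orbit averaging remains valid because $\kappa\Omega_*\sim\eta^{1/2}\ll1$.

The operator $\kappa\mathcal L$ now dominates Eq.~\eqref{eq:kin} and locks the crossing orbits to a common amplitude $A_\times$. Likewise, $C_{22}$ locks the other orbits to $A_\circ$, since their frequencies differ only at order $\eta^{5/2}$. Projecting Eq.~\eqref{eq:kin} onto the null space of $\mathcal L$ gives, after the drive,
\begin{equation}\label{eq:Ax}
\dot A_\times=-i\bar\delta A_\times-\bar\gamma(A_\times-A_\circ).
\end{equation}
The coefficients are averages with the weight~\eqref{eq:norm}. Using $\int_0^12w\,b\,dw=2/5$ and
\begin{equation}\label{eq:bose}
\int_0^\infty x^{s}f(1+f)\,dx=\Gamma(s+1)\zeta(s),\qquad \mathrm{Re}\,s>1,
\end{equation}
we find
\begin{align}
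\bar\delta&=\frac{2\zeta(3/2)}{15\sqrt\pi\,\zeta(3)}\,\eta^{3/2}=0.163\,\eta^{3/2},\\
\bar\gamma&=\frac{1}{6\zeta(3)}\int_0^\infty dx\,x^3f(1+f)\,\gamma(x).
\end{align}
By Eq.~\eqref{eq:gamma}, $\bar\gamma$ is $a_s^2T^2$ times a pure number, which we leave as an integral.

A second equation follows from the average of $A$ over all orbits, which equals $A_\circ$ up to $O(W)$. Collisions conserve this average. It changes through the frequency shift of the crossing orbits and through the mean field of the thermal cloud, both at order $\eta^{5/2}$:
\begin{gather}
\frac{d}{dt}\left[(1-W)A_\circ+WA_\times\right]=-i\Delta_TA_\circ-i\Delta_cA_\times,\label{eq:Ao}\\
\Delta_c=W\bar\delta=\frac{4\zeta(3/2)}{15\sqrt\pi\,\zeta(4)}\,\eta^{5/2}=0.363\,\eta^{5/2}.\label{eq:Dc}
\end{gather}
Constant $A$ is a dilation, so $\Delta_T$ is the known scaling shift of a normal gas~\cite{odelin02}. Under a dilation by $\alpha$, the kinetic, trap, and interaction energies scale as $\alpha^{-2}$, $\alpha^2$, and $\alpha^{-3}$. This gives a shift $3E_{\rm int}/8E_{\rm trap}$. With $E_{\rm int}=g\int\tilde n^2d\mathbf r$ and $E_{\rm trap}=\frac32\zeta(4)T^4$,
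\begin{equation}
\Delta_T=\frac{a_s}{2\zeta(4)}\sqrt{\frac{T}{2\pi}}\sum_{j,l\ge1}\frac{1}{[jl(j+l)]^{3/2}} .
\end{equation}
As a check, the same formula with $E_{\rm int}=2gN_c\tilde n(0)$ reproduces Eq.~\eqref{eq:Dc}, which we obtained from the orbits.

Equations~\eqref{eq:Ax} and \eqref{eq:Ao} have two eigenmodes. In the first, $A_\circ=O(W)A_\times$ and
\begin{equation}\label{eq:third}
\omega_3=2+\bar\delta-i\bar\gamma+o(\eta^{3/2}).
\end{equation}
This is a third monopole mode, absent from the scaling model, in which the crossing atoms breathe on their own. It is resolved from the main thermal line when $\bar\gamma\lesssim\bar\delta$.

In the second, the whole cloud breathes. This is the branch called the out-of-phase mode in Ref.~\cite{straatsma}. Here $\dot A_\times$ is negligible in Eq.~\eqref{eq:Ax}, so $A_\times=\bar\gamma A_\circ/(\bar\gamma+i\bar\delta)$. The complex frequency $\omega_2-i\Gamma_2$ is given by
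\begin{equation}\label{eq:out}
\omega_2=2+\Delta_T+\frac{\Delta_c\,\bar\gamma^2}{\bar\gamma^2+\bar\delta^2},\qquad
\Gamma_2=\frac{\Delta_c\,\bar\gamma\,\bar\delta}{\bar\gamma^2+\bar\delta^2},
\end{equation}
with errors $o(\eta^{5/2})$. This has the form known from exchange between two unequally populated sites in magnetic resonance~\cite{swift}. Eliminating the collision rate gives a semicircle,
\begin{equation}\label{eq:circle}
\left(\omega_2-2-\Delta_T-\tfrac12\Delta_c\right)^2+\Gamma_2^2=\tfrac14\Delta_c^2 .
\end{equation}
The damping is largest at $\bar\gamma=\bar\delta$, where it equals $0.18\,(\mu/k_BT)^{5/2}\omega_0$ in ordinary units.

The third mode disappears, and the scaling frequency $2+\Delta_T+\Delta_c$ is recovered, only for $\bar\gamma\gg\bar\delta$. The two-mode description was derived from collisionless equations, but at small $\eta$ it requires collisions. The decrease of the maximum damping with temperature matches the trend reported in Ref.~\cite{straatsma}. For that experiment $W\approx0.5$, however, so Eq.~\eqref{eq:out} is only a qualitative guide there.

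\section{Conclusions}\label{sec:concl}
We have derived the collapse and revival of the monopole mode from the ZNG equations at leading order in $\mu/k_BT$. The condensate mode beats against a force that is created by the dephasing of thermal atoms on crossing orbits. Without collisions this force is given by the parameter-free function~\eqref{eq:F0}, and it is parametrically larger than the force kept in the scaling model. Collisions with the condensate deform it through the single parameter $\kappa$ and, when frequent, bind the crossing atoms into a third mode. Collisions between thermal atoms then damp the out-of-phase mode according to Eq.~\eqref{eq:out}, and eventually restore the two-mode picture. A quantitative account of the existing data would require $F_\kappa$ at $\kappa\approx1$ and the corrections of order $(\mu/k_BT)^{1/2}$, which we have not evaluated.

\appendix
\section{Evaluation of the response function}\label{app:F}
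We write Eq.~\eqref{eq:F0} as
\begin{gather}
F_0(\tau)=\int_0^12w\,h(w)\,K\big(i\tau b(w)\big)\,dw,\label{eq:FK}\\
K(z)=\int_0^\infty dx\,x^{3/2}f(1+f)\,e^{-zx^{-3/2}} .
\end{gather}

\emph{Short times.} By Eq.~\eqref{eq:bose}, the Mellin transform of $K$ is $\Gamma(s)\Gamma(\frac52+\frac32s)\zeta(\frac32+\frac32s)$. It decays fast enough along vertical lines for the inversion formula to hold for $|\arg z|\le\pi/2$. We move the contour past the simple poles at $s=0,-\frac13,-1,-\frac53,-2$. The pole at $-\frac73$ is cancelled by $\zeta(-2)=0$, and the next one is a double pole at $-3$. Thus
\begin{multline}
K(z)=K(0)+\tfrac23\Gamma(-\tfrac13)z^{1/3}+\tfrac12z-\tfrac1{18}\Gamma(-\tfrac53)z^{5/3}\\
+\tfrac12\Gamma(-\tfrac12)\zeta(-\tfrac32)z^2+O(z^3\ln z).
\end{multline}
In Eq.~\eqref{eq:FK} each power $z^p$ becomes $M_p\tau^p$, with $M_p=\int_0^12wh\,(ib)^p\,dw$. Direct integration gives $M_0=0$, $M_1=-i/2$, and $M_2=184/1155$.

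For fractional $p$ we write $M_p=e^{i\pi p/2}I^+_p+e^{-i\pi p/2}I^-_p$. Here $I_p^\pm$ is the integral of $2wh|b|^p$ over the range where $\pm b>0$. The substitution $w=\sin\varphi$ gives $b=\sin3\varphi$ and
\begin{equation}
2wh\,dw=-\tfrac18(2\cos\varphi+3\cos3\varphi-5\cos5\varphi)\,d\varphi .
\end{equation}
The range $\varphi<\pi/3$ gives beta functions. In the remaining range we set $\psi=3\pi/2-3\varphi$ and integrate by parts. The results are
\begin{equation}
\begin{aligned}
I^+_{1/3}&=-\frac{11\sqrt3\,\pi}{144\cdot2^{1/3}},& I^-_{1/3}&=\frac{29}{96}-\frac{11}{72}S_{1/3},\\
I^+_{5/3}&=-\frac{25\sqrt3\,\pi}{144\cdot2^{5/3}},& I^-_{5/3}&=\frac{25}{72}S_{5/3}-\frac{7}{192},
\end{aligned}
\end{equation}
where
\begin{align}
S_p&=\int_0^{\pi/2}\cos^p\psi\,\sin p\psi\,d\psi\nonumber\\
&=2^{-p-1}\,\mathrm{P}\!\int_{-1}^1\frac{(1+z)^p}{z}\,dz .
\end{align}
The principal-value integral is elementary in the variable $(1+z)^{1/3}$, and gives $S_{1/3}=0.2925$ and $S_{5/3}=0.5176$. Hence $M_{1/3}=-0.0628-0.2937i$ and $M_{5/3}=0.1336-0.2204i$, which yields Eq.~\eqref{eq:short}.

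\emph{Long times.} With $v=x^{-3/2}$ we have $K(i\xi)=\int_0^\infty m(v)e^{-i\xi v}dv$. The weight $m$ is smooth, has integrable derivatives, and vanishes to all orders at $v=0$. Therefore $K(i\xi)$ decays faster than any power of $\xi$, and all its moments over the real line vanish.

Only the zeros of $b$ can then contribute powers of $1/\tau$ to Eq.~\eqref{eq:FK}. The interior zero at $w=\sqrt3/2$ gives a series in the vanishing moments. Near $w=0$ we have $2wh\simeq-6w^2$ and $b\simeq3w$, so
\begin{align}
F_0&\simeq-\frac{2}{9\tau^3}\int_0^\infty\xi^2K(i\xi)\,d\xi\nonumber\\
&=-\frac{4i}{9\tau^3}\int_0^\infty x^6f(1+f)\,dx .
\end{align}
With Eq.~\eqref{eq:bose} this is Eq.~\eqref{eq:long}.

\section{Size of the neglected terms}\label{app:err}
We first consider Eq.~\eqref{eq:main} at fixed $\kappa$. There $t\sim\eta^{-3/2}$, $A\sim\epsilon_0\eta^{-3/2}$, and $u\sim\epsilon_0$. We quote errors in $u/\epsilon_0$ and ignore logarithms.

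\emph{Slow atoms.} At small $x$ the weight in Eq.~\eqref{eq:J} is $x^{-1/2}dx$. Atoms with $E\lesssim\mu$, for which the expansion in $k$ fails, therefore contribute $O(\eta^{1/2})$. At higher energy, the straight chord and the form of $\dot q$ have relative errors $k^2=\eta/x$. So does setting $\theta=0$, because the term linear in $\theta$ is odd along the chord. These errors integrate to $O(\eta^{1/2})$.

The remainder in Eq.~\eqref{eq:Omega} causes a phase error of order $\eta^{3/2}x^{-3}$. At small $x$ the $w$ integral is $O(x^{3/4})$ by stationary phase. The resulting error is of order $\int dx\,x^{1/4}\min(1,\eta^{3/2}x^{-3})\sim\eta^{5/8}$.

\emph{Thermal mean field.} The potentials $2g\tilde n$ and $2g\delta\tilde n$ change $A$ at a relative rate $\eta^{5/2}x^{-1/2}$, which gives an error $O(\eta)$. The variation of $2g\tilde n$ across the condensate is $O(\eta^2\mu)$. It shifts the frequency $\sqrt5$ by $O(\eta^2)$ and gives an error $O(\eta^{1/2})$.

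\emph{Back-action of the condensate.} The potential $2g\delta n_c\sim\mu\epsilon_0$ changes the energy of an atom by about $\mu\epsilon_0k$ per crossing. It thus changes $A$ by about $\epsilon_0k^3$. At frequency $2$ these changes accumulate to $O(\epsilon_0)$, a relative error $O(\eta^{3/2})$. At frequency $\sqrt5$ they produce a force of order $\Omega_*\epsilon_0\int_\eta dx\,x^{-1/2}k^3\sim\eta^2\epsilon_0$. This is the known shift and Landau damping, of order $(T/\mu)(n_ca_s^3)^{1/2}\sim\eta^2$~\cite{fedichev,guilleumas,giorgini}. Over the time $t$ it gives an error $O(\eta^{1/2})$.

\emph{Other collision effects.} The rate $\gamma$ is $O(\kappa\eta^{5/2})$. The exchange of atoms with the condensate changes $n_c$ at a relative rate $O(\kappa\eta^{5/2}A)$, and damps the condensate mode~\cite{williams} at a rate $O(\kappa\eta^{5/2})$. Each gives an error $O(\kappa\eta)$.

\emph{Remaining terms.} The nonresonant source in Eq.~\eqref{eq:A} adds $O(\epsilon_0)$ to $A$. The TF surface layer has relative width $\mu^{-2/3}\sim\eta$, and quantum pressure shifts the condensate frequency by $O(\mu^{-2})\sim\eta^3$. The resulting errors are all below $\eta^{1/2}$.

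In Sec.~\ref{sec:modes}, where $\kappa\sim1/\eta$, three more points arise. First, the $C_{12}$ rate on a chord is proportional to the column density, and so to $w^3$. Grazing orbits with $w\lesssim\kappa^{-1/3}$ are not locked, but their weight is only $O(\kappa^{-2/3})$.

Second, atoms with $x\lesssim x_*=\kappa\Omega_*$ collide more than once per orbit. They carry a fraction $x_*^2$ of the norm~\eqref{eq:norm} and a fraction $x_*^{1/2}$ of $\bar\delta$. Both fractions vanish in the limit.

Third, $C_{12}$ conserves $B$ only up to terms of order $\mu$. For atoms of energy near $E$ inside the condensate, this mismatch amounts to a fraction $\eta^2k$ of the norm. It can be dissipated at most once per crossing time $k$. It therefore damps $A_\times$ at a rate of at most $O(\eta^2)\ll\bar\delta$, and changes $\Gamma_2$ by at most $O(W\eta^2)\ll\Delta_c$.

\begin{thebibliography}{99}
\bibitem{jin96} D.~S. Jin, J.~R. Ensher, M.~R. Matthews, C.~E. Wieman, and E.~A. Cornell, Phys. Rev. Lett. \textbf{77}, 420 (1996).
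\bibitem{mewes96} M.-O. Mewes \emph{et al.}, Phys. Rev. Lett. \textbf{77}, 988 (1996).
\bibitem{stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{jin97} D.~S. Jin, M.~R. Matthews, J.~R. Ensher, C.~E. Wieman, and E.~A. Cornell, Phys. Rev. Lett. \textbf{78}, 764 (1997).
\bibitem{stamperkurn98} D.~M. Stamper-Kurn \emph{et al.}, Phys. Rev. Lett. \textbf{81}, 500 (1998).
\bibitem{stoof} M.~J. Bijlsma and H.~T.~C. Stoof, Phys. Rev. A \textbf{60}, 3973 (1999).
\bibitem{zng} E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys. \textbf{116}, 277 (1999).
\bibitem{jz02a} B. Jackson and E. Zaremba, Phys. Rev. Lett. \textbf{88}, 180402 (2002).
\bibitem{jz02b} B. Jackson and E. Zaremba, Phys. Rev. Lett. \textbf{89}, 150402 (2002).
\bibitem{morgan} S.~A. Morgan, M. Rusch, D.~A.~W. Hutchinson, and K. Burnett, Phys. Rev. Lett. \textbf{91}, 250403 (2003).
\bibitem{fedichev} P.~O. Fedichev and G.~V. Shlyapnikov, Phys. Rev. A \textbf{58}, 3146 (1998).
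\bibitem{guilleumas} M. Guilleumas and L.~P. Pitaevskii, Phys. Rev. A \textbf{61}, 013602 (1999).
\bibitem{giorgini} S. Giorgini, Phys. Rev. A \textbf{61}, 063615 (2000).
\bibitem{jz03} B. Jackson and E. Zaremba, New J. Phys. \textbf{5}, 88 (2003).
\bibitem{liu} X.-J. Liu, H. Hu, A. Minguzzi, and M.~P. Tosi, Phys. Rev. A \textbf{69}, 043605 (2004).
\bibitem{odelin99} D. Gu\'ery-Odelin, F. Zambelli, J. Dalibard, and S. Stringari, Phys. Rev. A \textbf{60}, 4851 (1999).
\bibitem{lobser} D.~S. Lobser, A.~E.~S. Barentine, E.~A. Cornell, and H.~J. Lewandowski, Nat. Phys. \textbf{11}, 1009 (2015).
\bibitem{straatsma} C.~J.~E. Straatsma, V.~E. Colussi, M.~J. Davis, D.~S. Lobser, M.~J. Holland, D.~Z. Anderson, H.~J. Lewandowski, and E.~A. Cornell, Phys. Rev. A \textbf{94}, 043640 (2016).
\bibitem{bayocboc} F.~A. Bayocboc, Jr. and K.~V. Kheruntsyan, arXiv:2207.00209.
\bibitem{fliesser} M. Fliesser, A. Csord\'as, R. Graham, and P. Sz\'epfalusy, Phys. Rev. A \textbf{56}, 4879 (1997).
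\bibitem{dalfovo} F. Dalfovo, S. Giorgini, L.~P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999).
\bibitem{castin} Y. Castin and A. Sinatra, arXiv:1803.03168.
\bibitem{colussi} V.~E. Colussi, C.~J.~E. Straatsma, D.~Z. Anderson, and M.~J. Holland, New J. Phys. \textbf{17}, 103029 (2015).
\bibitem{odelin02} D. Gu\'ery-Odelin, Phys. Rev. A \textbf{66}, 033613 (2002).
\bibitem{swift} T.~J. Swift and R.~E. Connick, J. Chem. Phys. \textbf{37}, 307 (1962).
\bibitem{williams} J.~E. Williams and A. Griffin, Phys. Rev. A \textbf{63}, 023612 (2001).
\end{thebibliography}

\end{document}
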